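\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\pr}{\operatorname{pr}}
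\newcommand{\Supp}{\operatorname{Supp}}

\def \ge {\geqslant}
\def \le {\leqslant}


\title[Birational automorphisms of Severi--Brauer varieties]
{Finite groups of birational automorphisms of Severi--Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Severi--Brauer variety of a generic or a totally ramified division
algebra of prime power degree in characteristic zero. We prove that the commutator
subgroup of $\Bir(X)$ is torsion-free, so that every finite group of birational
automorphisms of $X$ is abelian. The same holds for the centralizer of a Heisenberg
group of prime power degree in the Cremona group. We also bound the exponents and
the ranks of these finite groups, and construct finite subgroups of $\Bir(X)$ that
are much larger than those of~$\Aut(X)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

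A central simple algebra $A$ of degree $n$ over a field $\KK$ gives rise to a form
$X$ of~$\PP^{n-1}$, called the \emph{Severi--Brauer variety} of $A$. We are
interested in finite subgroups of the group $\Bir(X)$ of its birational
automorphisms when $A$ is a division algebra. For $n=3$ these were classified by
C.\,Shramov. Below $\mumu_l$ stands for a cyclic group of order $l$.

\begin{theorem}[{\cite[Theorem~1.3]{Shramov}}]
\label{theorem:surfaces}
Suppose that $\KK$ has characteristic zero and $A$ is a division algebra of
degree $3$. Then a finite subgroup of $\Bir(X)$ is isomorphic either
to~$\mumu_3^3$, or to a subgroup of $\mumu_3\times(\mumu_l\rtimes\mumu_3)$, where all
prime divisors of $l$ are congruent to $1$ modulo $3$. For suitable $\KK$ and $A$
the group $\mumu_3^3$ occurs, and so do some non-abelian groups.
\end{theorem}

In arbitrary dimension one has the following result on \emph{biregular}
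automorphisms.

\begin{theorem}[{\cite[Theorem~1.2(ii)]{SV}}]
\label{theorem:SV}
Suppose that $\KK$ has characteristic zero and contains all roots of unity, and that
$A$ is a division algebra. Then every finite subgroup of~$\Aut(X)$ is abelian, its
exponent divides $n$, and its order divides $n^2$.
\end{theorem}

Finite subgroups of $\Aut(X)$ over other fields were studied in \cite{Savelyeva},
\cite{Sonina} and~\cite{SerovaVikulova}. Birational automorphisms are harder to
control. The proof of Theorem~\ref{theorem:surfaces} depends on a list of the minimal
surfaces birational to $X$, and there is no such list in higher dimensions. One can
use general results on rationally connected varieties, such as the Jordan property
(see \cite{PS} and \cite{Birkar}) and the bounds for $p$-groups from \cite{Xu}
and~\cite{KZ}, but these do not distinguish $X$ from $\PP^{n-1}$.

In this paper we prove a birational version of Theorem~\ref{theorem:SV} for two
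standard classes of division algebras, in every prime power degree. The first class
consists of the \emph{generic} division algebras. The generic division algebra of
degree $n$ over a field $\Bbbk$ is the ring of fractions of the $\Bbbk$-algebra
generated by two generic $n\times n$ matrices; we regard it as an algebra over its
center $\KK$.

To describe the second class, write $(a,b)_d$ for a symbol algebra of degree $d$.
We call~$A$ \emph{totally ramified of type $(n_1,\ldots,n_m)$}, where $n_i>1$, if
$\KK$ has a valuation $v$ with residue field of characteristic zero such that over
the henselization of $\KK$ the algebra $A$ becomes isomorphic to
\begin{equation}\label{eq:A}
(a_1,b_1)_{n_1}\otimes\ldots\otimes(a_m,b_m)_{n_m},
\end{equation}
and the $2m$ elements $v(a_i)/n_i$, $v(b_i)/n_i$ generate a group of order $n^2$
modulo the value group of $v$. The basic example is the algebra~\eqref{eq:A} over the
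field of rational functions~$\CC(a_1,b_1,\ldots,a_m,b_m)$.

\begin{theorem}\label{theorem:main}
Let $p$ be a prime number, and let $n>1$ be a power of $p$. Let $A$ be a generic or a
totally ramified division algebra of degree $n$ over a field $\KK$ of characteristic
zero, and let $X$ be its Severi--Brauer variety.
\begin{itemize}
\item[(i)] The commutator subgroup of $\Bir(X)$ is torsion-free. In particular, every
finite subgroup of $\Bir(X)$ is abelian.

\item[(ii)] If $A$ is totally ramified of type $(n_1,\ldots,n_m)$ and $e=\max n_i$,
then every finite subgroup of $\Bir(X)$ is isomorphic to a subgroup
of~$\mumu_e^{\,n+m-1}$.

\item[(iii)] If $A$ is generic, then every finite subgroup of $\Bir(X)$ is isomorphic
to a subgroup of~$\mumu_p^{\,n}$.
\end{itemize}
\end{theorem}

There is a counterpart of this theorem for Cremona groups. Let $\Bbbk$ be a field
containing a primitive $n_i$-th root of unity $\zeta_i$ for $1\le i\le m$.
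On $\Bbbk^{n_i}$, consider the cyclic permutation of the coordinates and the diagonal
matrix with entries $1,\zeta_i,\ldots,\zeta_i^{n_i-1}$. Acting on the tensor product
of the spaces $\Bbbk^{n_i}$, these $2m$ operators generate a Heisenberg group. Denote
its image in $\PGL_n(\Bbbk)$, where $n=n_1\cdots n_m$, by
$$
\Gamma(n_1,\ldots,n_m)\cong\mumu_{n_1}^2\times\ldots\times\mumu_{n_m}^2.
$$

\begin{theorem}\label{theorem:Cremona}
Suppose that $\Bbbk$ has characteristic zero and $n$ is a prime power. Let $C$ be the
centralizer of $\Gamma(n_1,\ldots,n_m)$ in $\Bir(\PP^{n-1}_{\Bbbk})$. Then the
commutator subgroup of $C$ is torsion-free, and every finite subgroup of $C$ is
isomorphic to a subgroup of $\mumu_e^{\,n+m-1}$, where~$e=\max n_i$.
\end{theorem}

Thus for the algebras in Theorem~\ref{theorem:main} the first two assertions of
Theorem~\ref{theorem:SV} remain true for birational automorphisms. The bound for the
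order does not. The exceptional group $\mumu_3^3$ of
Theorem~\ref{theorem:surfaces}, which was found in \cite{Shramov-Cubics} by means of
cubic surfaces, turns out to have analogs in all dimensions.

\begin{theorem}\label{theorem:examples}
Let $X$ be the Severi--Brauer variety of a division algebra $(a,b)_n$. Let
$1=d_0,d_1,\ldots,d_l=n$ be such that every ratio $d_j/d_{j-1}$ is an integer greater
than $2$. Then $\Bir(X)$ has a subgroup isomorphic to
$$
\mumu_n\times\mumu_{d_1}^2\times\ldots\times\mumu_{d_l}^2.
$$
In particular, $\Bir(X)$ contains $\mumu_n^3$ if $n\ge 3$, and it contains a group of
order $n^{r+2}$ if $n=p^r$ for an odd prime $p$.
\end{theorem}

In some cases the upper and the lower bounds agree. This gives all possible orders
of elements in every prime power degree, and a complete list of groups for a class
of threefolds.

\begin{corollary}\label{corollary:lists}
In the setting of Theorem~\ref{theorem:main}(ii), suppose that $A$ has the
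form~\eqref{eq:A} already over $\KK$.
\begin{itemize}
\item[(i)] The finite orders of elements of $\Bir(X)$ are exactly the divisors of $e$.

\item[(ii)] If $A$ has type $(2)$, $(3)$, or $(2,2)$, then up to isomorphism the finite
subgroups of~$\Bir(X)$ are exactly the subgroups of $\mumu_2^2$, $\mumu_3^3$, or
$\mumu_2^5$, respectively.
\end{itemize}
\end{corollary}

Over fields of iterated Laurent series we can treat all Severi--Brauer varieties.
The answer also shows that the assumption on the degree in
Theorem~\ref{theorem:main} is necessary.

\begin{corollary}\label{corollary:Laurent}
Let $\KK=\Bbbk((z_1))\ldots((z_l))$, where $\Bbbk$ is algebraically closed of
characteristic zero. Let $X$ be the Severi--Brauer variety of a central simple
$\KK$-algebra $A$ of degree $n>1$. All finite subgroups of $\Bir(X)$ are abelian if
and only if $A$ is a division algebra and $n$ is a prime power.
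\end{corollary}

We do not use the Minimal Model Program. Instead, we enlarge $\KK$ and equip it with
a valuation of residue characteristic $p$ for which the reduction of $A$ is a
\emph{commutative} field, purely inseparable over the residue field of $\KK$. This
valuation has an extension to~$\KK(X)$ for which every birational automorphism is
congruent to the identity. The idea of restricting the torsion in a birational
automorphism group by a degeneration to characteristic $p$ is due to N.\,Chen, L.\,Ji
and D.\,Stapleton~\cite{CJS}, who built on the work of
J.\,Koll\'ar~\cite{Kollar-hypersurfaces}. For $n=p$ our degeneration is birational to
a quasilinear hypersurface; rational maps between those were studied by
B.\,Totaro~\cite{Totaro} and S.\,Scully~\cite{Scully}. By itself such a degeneration
only excludes elements of order prime to $p$. To deal with $p$-groups we construct a
homomorphism from $\Bir(X)$ to an abelian group of exponent~$e$, and use an identity
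for logarithmic derivatives to prove that its kernel is torsion-free. This
homomorphism plays the role that the reduced norm plays in~\cite{SV}.

Our results fall short of a full classification in two respects. First, they do not
cover arbitrary division algebras of prime power degree. Some assumption is needed in
view of Theorem~\ref{theorem:surfaces}, but it is possible that
Theorem~\ref{theorem:main}(i) holds whenever $\KK$ contains all roots of unity.
Second, we do not find the maximal rank in general. For a totally ramified symbol
algebra of prime degree $p\ge 5$ it lies between $3$ and $p$ (here the upper bound
also follows from~\cite{KZ}), and we leave open whether $\mumu_p^4$ occurs.

\smallskip
The paper is organized in the following way.
Sections~\ref{section:symbols} and~\ref{section:valuations} contain preliminary
material on symbol algebras and valuations.
Theorem~\ref{theorem:examples} is proved in~\S\ref{section:construction}.
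The valuation on the function field is constructed in~\S\ref{section:reduction}, and
in~\S\ref{section:prime} it is applied to birational automorphisms of prime order.
Theorems~\ref{theorem:main} and~\ref{theorem:Cremona} and
Corollary~\ref{corollary:lists} are proved in~\S\ref{section:subgroups}, and
Corollary~\ref{corollary:Laurent} is proved in~\S\ref{section:Laurent}.

\smallskip
\textbf{Notation.}
Valuations are written additively and may have arbitrary rank. The valuation ring of
a valued field $\FF$ is denoted by $\cO_{\FF}$, and the residue of $z\in\cO_{\FF}$
by~$\bar z$. For an algebra or a variety, a field in the subscript means extension of
scalars. We identify $\Bir(X)$ with the group of $\KK$-automorphisms of the
field~$\KK(X)$.

\section{Symbol algebras}
\label{section:symbols}

Here we recall two descriptions of the Severi--Brauer variety $X$ of the
algebra~\eqref{eq:A}.

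Let $\KK$ contain a primitive $n_i$-th root of unity $\zeta_i$ for $1\le i\le m$, and
let $a_i,b_i\in\KK^*$. The algebra $A$ given by~\eqref{eq:A} has generators $x_i,y_i$
and relations
$$
x_i^{n_i}=a_i,\qquad y_i^{n_i}=b_i,\qquad y_ix_i=\zeta_ix_iy_i,
$$
while generators with different indices commute. Let $\LL\subset A$ be the commutative
subalgebra generated by $x_1,\ldots,x_m$. It has a basis that consists of the $n$
monomials
$$
x^\chi=x_1^{\chi_1}\cdots x_m^{\chi_m},\qquad 0\le\chi_i<n_i.
$$
We regard $\chi$ as an element of the group $\Xi=\prod\ZZ/n_i\ZZ$, so that $\LL$ is
graded by $\Xi$.

Let $\FF\supset\KK$ be a field. By the \emph{coefficients} of $z\in\LL_{\FF}$ we mean
its coordinates $z_\chi\in\FF$ in this basis, and we call $z_0$ its \emph{constant
term}. Conjugation by $y_i$ is an automorphism $\sigma_i$ of~$\LL_{\FF}$ such that
$\sigma_i(x^\chi)=\zeta_i^{\chi_i}x^\chi$. The only elements fixed by all
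$\sigma_i$ are those of $\FF$. Put
$$
N_i(z)=z\,\sigma_i(z)\cdots\sigma_i^{n_i-1}(z).
$$
A tuple $c=(c_1,\ldots,c_m)$ of invertible elements of $\LL_{\FF}$ will be called
\emph{compatible} if
\begin{equation}\label{eq:compatible}
c_i\,\sigma_i(c_j)=c_j\,\sigma_j(c_i)\quad\text{for all } i,j.
\end{equation}
Compatible tuples form a group under componentwise multiplication. Let $Z$ be the
$\KK$-scheme of compatible tuples such that $N_i(c_i)=b_i$ for all $i$. The following
description of the function field of $X$ is classical, cf.~\cite{Amitsur}
and~\cite{Roquette}.

\begin{lemma}\label{lemma:Z}
The scheme $Z$ is isomorphic to a dense open subset of $X$. For any two points
$c,c'\in Z(\FF)$ there is an element $u\in\LL_{\FF}^*$, unique up to a factor from
$\FF^*$, such that
$$
c_i'/c_i=\sigma_i(u)/u\quad\text{for all } i.
$$
\end{lemma}

\begin{proof}
The variety $X$ parameterizes right ideals of dimension $n$ in $A$. Passing to
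annihilators, we may say that it parameterizes left ideals $J$ of codimension $n$.
The condition $A=\LL\oplus J$ defines an open subset of $X$. It is not empty: over an
algebraic closure, $\LL$ is the algebra of diagonal matrices, $J$ is the annihilator
of a vector, and the condition says that this vector has no zero coordinates.

For such a $J$ identify the module $A/J$ with $\LL$. Then $y_i$ acts as
$z\mapsto c_i\sigma_i(z)$, where $c_i$ is the class of $y_i$. The relations
$y_iy_j=y_jy_i$ and $y_i^{n_i}=b_i$ are precisely the equations of~$Z$. Conversely, a
point of $Z$ makes $\LL$ into an $A$-module by the same formula, and $J$ is recovered
as the annihilator of $1$. Both constructions work over any commutative
$\KK$-algebra, which proves the first assertion.

Any two $A_{\FF}$-modules of dimension $n$ over $\FF$ are isomorphic. An isomorphism
from the module defined by $c'$ to the one defined by $c$ is $\LL_{\FF}$-linear, so it
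is the multiplication by some $u\in\LL_{\FF}^*$. Since it commutes with $y_i$, we have
$uc_i'=c_i\sigma_i(u)$. The ratio of two such elements is fixed by all $\sigma_i$.
\end{proof}

\begin{lemma}\label{lemma:twist}
Let $\Bbbk\subset\KK$ be a subfield containing all $\zeta_i$. Then the centralizer of
the group $\Gamma=\Gamma(n_1,\ldots,n_m)$ in $\Bir(\PP^{n-1}_{\Bbbk})$ embeds into
$\Bir(X)$.
\end{lemma}

\begin{proof}
Over a separable closure of $\KK$, identify $A$ with the matrix algebra so that the
elements $x_i/\sqrt[n_i]{a_i}$ and $y_i/\sqrt[n_i]{b_i}$ become the diagonal and the
permutation matrices that define $\Gamma$. An element of the Galois group multiplies
these generators by $n_i$-th roots of unity, and the same effect is produced by
conjugation by an element of $\Gamma$. Hence $X$ is the twist of $\PP^{n-1}$ by a
homomorphism from the Galois group to $\Gamma$. A birational automorphism
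of~$\PP^{n-1}$ that is defined over $\Bbbk$ and commutes with $\Gamma$ commutes with
the twisted Galois action, and therefore descends to $X$.
\end{proof}

\section{Valuations}
\label{section:valuations}

The goal of this section is to replace the assumptions of Theorem~\ref{theorem:main}
by a single condition in residue characteristic $p$.

A valuation of a field $\KK$ with residue field $\kappa$ has a \emph{Gauss extension}
to a purely transcendental extension $\KK(t_1,\ldots,t_l)$: the value of a polynomial
is the least value of its coefficients. The value group does not change, and the new
residue field is $\kappa(t_1,\ldots,t_l)$.

Elements $z_1,\ldots,z_l$ of a field $\kappa$ of characteristic $p$ are
\emph{$p$-independent} if the degree of $\kappa^p(z_1,\ldots,z_l)$ over $\kappa^p$
equals $p^l$. They remain $p$-independent in a purely transcendental extension of
$\kappa$, and for any powers $q_1,\ldots,q_l$ of $p$ one has
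\begin{equation}\label{eq:degree}
\big[\kappa\big(z_1^{1/q_1},\ldots,z_l^{1/q_l}\big):\kappa\big]=q_1\cdots q_l.
\end{equation}

\begin{lemma}\label{lemma:min}
Let $\KK$ be a valued field with residue field $\kappa$. Let $R$ be an
$\cO_{\KK}$-algebra which is free of finite rank, and suppose that
$R\otimes\kappa$ is a field. Then $R\otimes\KK$ is a division ring. The least value of
the coordinates in a basis of $R$ is a valuation on it, with valuation ring~$R$ and
with the same value group as $\KK$.
\end{lemma}

\begin{proof}
Every non-zero element of $R\otimes\KK$ is the product of an element of $\KK^*$ and an
element of $R$ with non-zero image in $R\otimes\kappa$. Elements of the latter kind are
closed under multiplication. So the function in question takes products to sums,
and $R\otimes\KK$ has no zero divisors.
\end{proof}

\begin{definition}\label{definition:wild}
Let $n_1,\ldots,n_m>1$ be powers of a prime $p$. An algebra over a field $\KK$ of
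characteristic zero is \emph{wild of type $(n_1,\ldots,n_m)$} if it can be written in
the form~\eqref{eq:A} so that, for some valuation of $\KK$ with residue characteristic
$p$, the elements $a_1,b_1,\ldots,a_m,b_m$ are units with $p$-independent residues.
\end{definition}

In this situation $\bar\zeta_i=1$. So the $\cO_{\KK}$-span of the monomials in
$x_i,y_i$ has a commutative reduction, which is a field by~\eqref{eq:degree}. In
particular, a wild algebra is a division algebra by Lemma~\ref{lemma:min}.

\begin{example}\label{example:wild}
Let $\Bbbk$ be a field of characteristic zero containing all $\zeta_i$, and let
$a_i,b_i$ be independent variables. Extend the $p$-adic valuation of $\QQ$ to $\Bbbk$
in any way, and then take the Gauss extension. This shows that the
algebra~\eqref{eq:A} over $\Bbbk(a_1,b_1,\ldots,a_m,b_m)$ is wild. By taking a further
Gauss extension, we see that it remains wild over every finitely generated purely
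transcendental extension of this field.
\end{example}

\begin{lemma}\label{lemma:ramified-wild}
Let $A$ be totally ramified of type $(n_1,\ldots,n_m)$, where the $n_i$ are powers
of $p$. Then $A$ becomes wild of the same type over some extension of $\KK$.
\end{lemma}

\begin{proof}
After passing to the henselization we may assume that $A$ has the form~\eqref{eq:A}.
The residue field of the given valuation has characteristic zero, so it carries an
extension of the $p$-adic valuation. Let $v$ be the composite valuation of $\KK$; its
residue field $\kappa$ has characteristic $p$. The value group of $v$ surjects onto the
original one. Hence the elements $v(a_i)/n_i$, $v(b_i)/n_i$ still generate a group of
order $n^2$ modulo $v(\KK^*)$.

Adjoin independent variables $a_i',b_i'$ to $\KK$, and give the resulting field $\KK_1$
the Gauss valuation. Let $\KK_2$ be obtained from $\KK_1$ by adjoining $n_i$-th roots
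of $a_i/a_i'$ and $b_i/b_i'$ for all~$i$, and extend the valuation to $\KK_2$. The
degree of $\KK_2/\KK_1$ is at most $n^2$, and the ramification index is at least $n^2$.
So $\KK_2$ has the same residue field as $\KK_1$, which is the field of rational
functions over $\kappa$ in the variables $\bar a_i',\bar b_i'$. These variables are
$p$-independent, and $A_{\KK_2}$ is the tensor product of the
algebras~$(a_i',b_i')_{n_i}$.
\end{proof}

\begin{lemma}\label{lemma:generic-wild}
Let $A$ be a generic division algebra of degree $n$ in characteristic zero, and let
$n=n_1\cdots n_m$, where the $n_i>1$ are powers of $p$. Then $A$ becomes wild of type
$(n_1,\ldots,n_m)$ over some extension of its center $\KK$.
\end{lemma}

\begin{proof}
Let $A$ be generic over $\Bbbk$. Take the algebra $B$ of Example~\ref{example:wild},
constructed from an algebraic closure of $\Bbbk$. Let $\KK'$ be the function field of
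the affine space $B\oplus B$ over the center of $B$. Then $B_{\KK'}$ is wild. It
contains two tautological elements, which turn into a pair of generic matrices once
$B$ is split. So the $\Bbbk$-algebra $R$ generated by them is the ring of generic
matrices. Since $R$ spans $B_{\KK'}$ over $\KK'$, the center of $R$ is contained
in~$\KK'$. Recall that $A$ is obtained from $R$ by inverting the non-zero central
elements. Thus we get an embedding $\KK\subset\KK'$ and a homomorphism
$A_{\KK'}\to B_{\KK'}$ of central simple algebras of the same degree, which must be an
isomorphism.
\end{proof}

\section{Construction of subgroups}
\label{section:construction}

In order to prove Theorem~\ref{theorem:examples} we decompose a general element of
$\LL$ into factors to which the Galois group can be applied independently. The tool
for this is a version of the rational interpolation of Cauchy and Pad\'e.

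\begin{lemma}\label{lemma:Pade}
Let $\KK'=\KK(\xi)$ be a separable field extension of degree $d$, and let
$W\subset\KK'$ be a $\KK$-subspace of dimension $k\ge 1$. Let $U$ be the span of
$1,\xi,\ldots,\xi^{d-k}$. Then the rational map
$$
\PP(U)\times\PP(W)\dashrightarrow\PP(\KK'),\qquad (u,w)\mapsto u/w,
$$
of varieties over $\KK$ is birational.
\end{lemma}

\begin{proof}
For $z\in\KK'$ consider the linear map $W\to\KK'/U$ given by $w\mapsto zw$. Its target
has dimension $k-1$. We claim that for a general $z$ its kernel is one-dimensional. It
is enough to find one such $z$ over an algebraic closure. There $\KK'$ is the algebra
of functions on a set of $d$ points of the affine line, and $U$ consists of the
polynomials of degree at most $d-k$. Choose $k$ of the points so that $W$ restricts
isomorphically onto the functions on them, and let $z$ be the characteristic function
of this subset. Then the kernel is isomorphic to the space of polynomials of degree at
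most $d-k$ that vanish at the other $d-k$ points. This proves the claim.

Now let $z$ be the generic point of $\PP(\KK')$, and let $w$ span the kernel. The
element $w$ is invertible, because $\KK'$ remains a field over a purely transcendental
extension of $\KK$. Hence $z\mapsto(zw,w)$ is a rational section of our map. Both
varieties are irreducible of dimension $d-1$, so the map is birational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:examples}]
We use the notation of~\S\ref{section:symbols} with $m=1$. Then $\LL=\KK(x)$ is a cyclic
extension of $\KK$ of degree $n$. By Lemma~\ref{lemma:Z} the variety $X$ is birational
to the hypersurface $Z$ given by $N_{\LL/\KK}(c)=b$ in the affine space $\LL$.

Put $\xi_j=x^{n/d_j}$ and $\LL_j=\KK(\xi_j)$, so that
$\Gal(\LL_j/\KK)\cong\mumu_{d_j}$. For $1\le j\le l$ consider two affine subspaces of
$\LL_j$. The first one, $U_j$, consists of the polynomials in $\xi_j$ of degree at most
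$d_j-2d_{j-1}$ with constant term $1$. The second one is $U_j'=1+\LL_{j-1}\xi_j$. The
group $\Gal(\LL_j/\KK)$ preserves both of them. Since $d_j>2d_{j-1}$, both contain
$1+\xi_j$, so both actions are faithful.

The formula $(z,u')\mapsto u'/z$ gives a birational map from $\LL_{j-1}\times U_j'$ to
the vector space $W=\LL_{j-1}+\LL_{j-1}\xi_j$ of dimension $2d_{j-1}$. Combining it with
Lemma~\ref{lemma:Pade}, we see that the map
$$
\PP(\LL_{j-1})\times U_j\times U_j'\dashrightarrow\PP(\LL_j),\qquad
(z,u,u')\mapsto zu/u',
$$
is birational. By induction, $\prod_j u_j/u_j'$ defines a birational map from
$\prod_j(U_j\times U_j')$ to~$\PP(\LL)$. The projection $Z\to\PP(\LL)$ is dominant.
Writing $c=s\prod_j u_j/u_j'$ with a scalar $s$, we conclude that $Z$ is birational to
the hypersurface
$$
s^n\prod_{j=1}^l\frac{N_{\LL/\KK}(u_j)}{N_{\LL/\KK}(u_j')}=b.
$$
This equation is preserved if we multiply $s$ by an $n$-th root of unity, or apply an
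element of $\Gal(\LL_j/\KK)$ to $u_j$ alone, or to $u_j'$ alone. We obtain an action
of the required group. It is faithful, because the hypersurface dominates
$\prod_j(U_j\times U_j')$ and $s\neq 0$ on it.

For the last assertion take $l=1$, or $d_j=p^j$, respectively.
\end{proof}

\begin{example}\label{example:biquaternion}
The group $\Gamma(2,2)\cong\mumu_2^4$ acts on $\PP^3$ by permutations and sign changes
of the coordinates. Thus it commutes with the standard Cremona involution, which
inverts all four coordinates and is not linear. By Lemma~\ref{lemma:twist}, the group
$\mumu_2^5$ acts faithfully by birational automorphisms on the Severi--Brauer threefold
of any algebra~$(a_1,b_1)_2\otimes(a_2,b_2)_2$.
\end{example}

\section{Reduction modulo $p$}
\label{section:reduction}

Throughout this section and the next one, $A$ is a wild algebra of type
$(n_1,\ldots,n_m)$. We fix a presentation and a valuation $v$ as in
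Definition~\ref{definition:wild}, denote the residue field of $\KK$ by~$\kappa$, and
keep the notation of~\S\ref{section:symbols}. We are going to embed $\KK(X)$ into a
valued field $\FF$ on which $\Bir(X)$ acts by automorphisms congruent to the identity.

We begin with an explicit family of compatible tuples. Let $\chi\in\Xi$ be non-zero.
Among the roots of unity $\zeta_i^{\chi_i}$ choose one of the largest order. Denote it
by $\xi_\chi$, its order by $d_\chi$, and its index by $i(\chi)$. All these orders are
powers of $p$, so we can write
$$
\zeta_i^{\chi_i}=\xi_\chi^{\,k_{i,\chi}},\qquad 0\le k_{i,\chi}<d_\chi,\qquad
k_{i(\chi),\chi}=1.
$$
Take $n-1$ variables $t=(t_\chi)_{\chi\neq 0}$ and $m$ variables
$s=(s_1,\ldots,s_m)$, and set
\begin{equation}\label{eq:c}
c_i(t,s)=s_i\prod_{\chi\neq 0}\ \prod_{0\le l<k_{i,\chi}}
\big(1+\xi_\chi^{\,l}\,t_\chi x^\chi\big).
\end{equation}
Note that $(x^\chi)^{d_\chi}$ is a monomial in $a_1,\ldots,a_m$, and that $d_\chi$
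divides $n_ik_{i,\chi}$. Therefore
$$
\theta_\chi=\prod_{0\le l<d_\chi}\big(1+\xi_\chi^{\,l}\,t_\chi x^\chi\big)
=1-(-t_\chi x^\chi)^{d_\chi}
\qquad\text{and}\qquad
\phi_i(t)=\prod_{\chi\neq 0}\theta_\chi^{\,n_ik_{i,\chi}/d_\chi}
$$
are polynomials with integer coefficients in the $a_j$ and the $t_\chi^p$, equal to $1$
at $t=0$.

\begin{lemma}\label{lemma:family}
The tuple $c(t,s)$ satisfies~\eqref{eq:compatible}, and
$N_i(c_i(t,s))=s_i^{n_i}\phi_i(t)$.
\end{lemma}

\begin{proof}
The automorphism $\sigma_i$ shifts the index $l$ in~\eqref{eq:c} by $k_{i,\chi}$. So the
contribution of $\chi$ to $c_i\sigma_i(c_j)$ is the product over
$0\le l<k_{i,\chi}+k_{j,\chi}$, which is symmetric in $i$ and $j$. Its contribution to
$N_i(c_i)$ is the product over $0\le l<n_ik_{i,\chi}$.
\end{proof}

Give $\KK(t)$ the Gauss valuation. The $\phi_i$ are units whose residues lie in
$\kappa(t)^p(\bar a_1,\ldots,\bar a_m)$. Hence the $2m$ elements $\bar a_i$ and
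$\bar b_i/\bar\phi_i$ are $p$-independent in $\kappa(t)$. By~\eqref{eq:degree} and
Lemma~\ref{lemma:min},
$$
\FF_0=\KK(t)[s_1,\ldots,s_m]\big/\big(s_i^{n_i}-b_i/\phi_i(t),\ 1\le i\le m\big)
$$
is a valued field with valuation ring $\cO_{\KK(t)}[s_1,\ldots,s_m]$. Let $\FF$ be its
henselization. The value group of $\FF$ is $v(\KK^*)$, and its residue field
$$
F=\kappa(t)(\bar s_1,\ldots,\bar s_m)
$$
is generated over $\kappa$ by $n+m-1$ elements.

Using~\eqref{eq:degree} again, we see that adjoining the $n_i$-th roots of the
$\bar a_i$ to $F$ gives a field $E$ of degree $n$ over $F$. By Lemma~\ref{lemma:min} the
algebra $\LL_{\FF}$ is a field with the valuation
$$
v\Big(\sum z_\chi x^\chi\Big)=\min v(z_\chi)
$$
and with residue field $E=\bigoplus_{\chi}F\bar x^\chi$. The automorphisms $\sigma_i$
preserve $v$ and act trivially on~$E$, since $\bar\zeta_i=1$. The value of a tuple will
mean the least value of its entries.

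From now on $(t,s)$ is the tautological point with coordinates in $\FF$, and
$c=c(t,s)$. Lemma~\ref{lemma:family} says that $c\in Z(\FF)$. The whole argument rests
on the next observation.

\begin{lemma}\label{lemma:congruent}
For every $c'\in Z(\FF)$ the elements $c_i'$ are units of $\LL_{\FF}$, and
$v(c'-c)>0$.
\end{lemma}

\begin{proof}
The equation $N_i(c_i')=b_i$ gives $v(c_i')=0$, and it reduces to
$(\bar c_i')^{n_i}=\bar b_i$. The same holds for $c_i$. An element of a field of
characteristic $p$ has at most one $n_i$-th root.
\end{proof}

To compare points more precisely we use the linear map
$$
\pr\colon\LL_{\FF}^m\to\FF^{\,n+m-1}
$$
that assigns to $(z_1,\ldots,z_m)$ the coefficient of $z_{i(\chi)}$ at $x^\chi$ for every
$\chi\neq 0$, and the constant terms of all $z_i$.

\begin{lemma}\label{lemma:rigid}
Let $z$ be a compatible tuple over $\FF$ such that $v(z-1)>0$ and $\pr(z-1)=0$. Then
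$z=1$.
\end{lemma}

\begin{proof}
Write $z_j=1+\sum_{\chi\neq 0}z_{j,\chi}x^\chi$. Assume that $z\neq 1$, and let $\mu$ be
the least of the values $v\big((\xi_\chi-1)z_{j,\chi}\big)$. The coefficient of
$\sigma_i(z_j)-z_j$ at $x^\chi$ is $\big(\xi_\chi^{k_{i,\chi}}-1\big)z_{j,\chi}$, so that
$v(\sigma_i(z_j)-z_j)\ge\mu$ for all $i$ and $j$. Relation~\eqref{eq:compatible} can be
rewritten as
$$
z_i\big(\sigma_i(z_j)-z_j\big)=z_j\big(\sigma_j(z_i)-z_i\big).
$$
Since $\bar z_i=\bar z_j=1$, the element
\begin{equation}\label{eq:difference}
\big(\sigma_i(z_j)-z_j\big)-\big(\sigma_j(z_i)-z_i\big)
\end{equation}
has value greater than $\mu$. Choose $j$ and $\chi$ for which $\mu$ is attained, and take
$i=i(\chi)$. Then $z_{i,\chi}=0$, so the coefficient of~\eqref{eq:difference} at $x^\chi$
is $(\xi_\chi-1)z_{j,\chi}$. Its value is $\mu$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:Jacobian}
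The square matrix with columns $\pr(c^{-1}\partial c/\partial t_\chi)$ and
$\pr(c^{-1}\partial c/\partial s_i)$ is invertible over $\cO_{\FF}$. The point $c$ lies
over the generic point of $Z$.
\end{lemma}

\begin{proof}
The only non-zero entry in the column of $s_i$ is the unit $s_i^{-1}$, which stands in
the row of the constant term of the $i$-th component. It remains to consider the block
whose rows and columns are indexed by the non-zero elements of $\Xi$. We have
$$
c_i^{-1}\frac{\partial c_i}{\partial t_\chi}=
\sum_{0\le l<k_{i,\chi}}\frac{\xi_\chi^{\,l}\,x^\chi}{1+\xi_\chi^{\,l}\,t_\chi x^\chi}.
$$
The coefficients of this element lie in $\cO_{\KK}[t,\theta_\chi^{-1}]$, and at $t=0$ it
equals $k_{i,\chi}x^\chi$. Hence at $t=0$ the block is the identity matrix. Its
determinant is thus a ratio of two polynomials over $\cO_{\KK}$ with constant term $1$,
and so is a unit for the Gauss valuation.

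In particular, the $\KK$-morphism of affine spaces defined by~\eqref{eq:c} is unramified
at the point~$(t,s)$. So $\FF_0$ is a finite extension of the field generated over $\KK$
by the coefficients of $c$. The latter field therefore has transcendence degree
$n-1=\dim Z$.
\end{proof}

By Lemmas~\ref{lemma:Z} and~\ref{lemma:Jacobian} we may identify $\KK(X)$ with the
subfield of $\FF$ generated over $\KK$ by the coefficients of $c_1,\ldots,c_m$.

\begin{lemma}\label{lemma:Hensel}
For every $c'\in Z(\FF)$ there is a unique point $(t',s')$ with coordinates
in~$\cO_{\FF}$ that has the same residue as $(t,s)$ and satisfies $c(t',s')=c'$. One has
$$
v\big((t',s')-(t,s)\big)\ge v(c'-c).
$$
\end{lemma}

\begin{proof}
Consider the polynomial map
$$
\Phi(T,S)=\pr\big(c(T,S)/c'-1\big)
$$
with $n+m-1$ variables and the same number of components. By
Lemma~\ref{lemma:congruent} it has coefficients in $\cO_{\FF}$, and
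$v(\Phi(t,s))\ge v(c'-c)>0$. Its Jacobian matrix at $(t,s)$ has the same residue as the
matrix of Lemma~\ref{lemma:Jacobian}. Since $\FF$ is henselian, $\Phi$ has a unique zero
$(t',s')$ with the same residue as $(t,s)$. For $h=(t',s')-(t,s)$, Taylor's formula
gives
$$
v(h)\ge\min\big\{v(\Phi(t,s)),\,2v(h)\big\},
$$
whence $v(h)\ge v(c'-c)$. Finally, the compatible tuple $c(t',s')/c'$ equals $1$ by
Lemma~\ref{lemma:rigid}.
\end{proof}

We let automorphisms of a field act on elements of $\LL$ over that field through their
coefficients. For $g\in\Bir(X)$ we get a point $g(c)\in Z(\FF)$. Put
$$
\delta(g)=v\big(g(c)-c\big).
$$
Then $\delta(g)>0$ by Lemma~\ref{lemma:congruent}, and $\delta(g)$ is finite unless
$g=1$.

\begin{proposition}\label{proposition:action}
The action of $\Bir(X)$ on $\KK(X)$ extends to an action on the field $\FF$ such that
\begin{equation}\label{eq:depth}
v\big(g(z)-z\big)\ge v(z)+\delta(g)
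\end{equation}
for all $g\in\Bir(X)$ and $z\in\FF$. The same inequality holds for $z\in\LL_{\FF}$. In
particular, $\Bir(X)$ preserves $v$ and acts trivially on $E$.
\end{proposition}

\begin{proof}
Let $g\neq 1$, and choose $\varepsilon\in\KK$ with $v(\varepsilon)=\delta(g)$. Apply
Lemma~\ref{lemma:Hensel} to $c'=g(c)$. The residues of the $t_\chi'$ are algebraically
independent over $\kappa$, so $t\mapsto t'$ defines an embedding of valued fields
$\KK(t)\to\FF$. Lemma~\ref{lemma:family} gives $(s_i')^{n_i}\phi_i(t')=b_i$, so this
embedding extends to $\FF_0$ by $s\mapsto s'$. It maps the ring
$\cO_{\FF_0}=\cO_{\KK(t)}[s]$ to $\cO_{\FF}$, and on this ring it agrees with the
inclusion modulo $\varepsilon$.

By the universal property of henselization, it extends uniquely to a local
endomorphism~$\tilde g$ of $\cO_{\FF}$. The ring $\cO_{\FF}/\varepsilon\cO_{\FF}$ is
henselian too, so the same universal property shows that $\tilde g$ is congruent to the
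identity modulo $\varepsilon$. Every element of $\FF^*$ is the product of a unit and an
element of $\KK^*$. Hence $\tilde g$ extends to a $\KK$-endomorphism of $\FF$
satisfying~\eqref{eq:depth}. Its restriction to $\KK(X)$ is $g$, because
$\tilde g(c)=c(t',s')=g(c)$. For $g=1$ let $\tilde g$ be the identity.

For $g,h\in\Bir(X)$ the endomorphism $\tilde g\tilde h$ takes $(t,s)$ to a point
$(t'',s'')$ with the same residue such that $c(t'',s'')=gh(c)$. By the uniqueness in
Lemma~\ref{lemma:Hensel}, it agrees with $\widetilde{gh}$ on $\FF_0$, and hence on $\FF$.
So we have a group action. The inequality for $\LL_{\FF}$ follows by looking at the
coefficients.
\end{proof}

We can now define the homomorphism mentioned in the introduction. By
Lemma~\ref{lemma:Z}, for every $g\in\Bir(X)$ there is an element $u_g\in\LL_{\FF}^*$
such that
\begin{equation}\label{eq:u}
g(c_i)/c_i=\sigma_i(u_g)/u_g\quad\text{for all } i.
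\end{equation}
After multiplying by an element of $\KK^*$ we may assume that $u_g$ is a unit. Then it
is unique up to a factor from $\cO_{\FF}^*$, so the class
$$
\rho(g)\in E^*/F^*
$$
of its residue is well defined.

\begin{lemma}\label{lemma:rho}
The map $\rho\colon\Bir(X)\to E^*/F^*$ is a homomorphism. The group $E^*/F^*$ is
annihilated by $e=\max n_i$.
\end{lemma}

\begin{proof}
The action of $\Bir(X)$ on $\LL_{\FF}$ commutes with the $\sigma_i$, so~\eqref{eq:u}
shows that one can take $u_{gh}=g(u_h)u_g$. By Proposition~\ref{proposition:action} the
elements $g(u_h)$ and $u_h$ have equal residues. The second assertion holds because $E$
has characteristic $p$ and all $\bar x_i^{\,e}$ lie in $F$.
\end{proof}

\section{Birational automorphisms of prime order}
\label{section:prime}

Our next task is to show that $\rho$ does not vanish on elements of prime order.

For $f=\sum f_\chi\bar x^\chi\in E$ let $\Supp(f)\subset\Xi$ be the set of all $\chi$ such
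that $f_\chi\neq 0$. The homogeneous component of degree $\psi$ of $f^p$ is the $p$-th
power of $\sum_{p\chi=\psi}f_\chi\bar x^\chi$. Since $E$ is a field, this gives
\begin{equation}\label{eq:support}
\Supp(f^p)=p\cdot\Supp(f).
\end{equation}

\begin{lemma}\label{lemma:constant-term}
Let $D$ be a derivation of $E$ that preserves $F$ and vanishes on all $\bar x_i$. Suppose
that $D^p=\lambda D$ for some $\lambda\in F$. Then for every $y\in E^*$ with $D(y)\neq 0$
the element $D(y)/y$ has a non-zero constant term.
\end{lemma}

\begin{proof}
Put $f=D(y)/y$. Jacobson's formula (see \cite{Jacobson}) says that for a derivation $D$
and an element $f$ of a commutative ring of characteristic $p$ there is an equality of
operators
$$
(D+f)^p=D^p+f^p+D^{p-1}(f).
$$
In our case $D+f=y^{-1}\circ D\circ y$. Applying both sides to $1$, we get
$D^p(y)/y=f^p+D^{p-1}(f)$, that is,
$$
f^p=\lambda f-D^{p-1}(f).
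$$
The derivation $D$ preserves each of the subspaces $F\bar x^\chi$. Hence
$\Supp(f^p)\subset\Supp(f)$. By~\eqref{eq:support} the non-empty set $\Supp(f)$ is
stable under multiplication by $p$. As $\Xi$ is a finite $p$-group, this set
contains~$0$.
\end{proof}

Fix a primitive $p$-th root of unity $\zeta\in\KK$.

\begin{proposition}\label{proposition:prime}
Let $g\in\Bir(X)$ have prime order $q$. Then $q=p$, $\rho(g)\neq 1$, and
$\delta(g)\ge v(\zeta-1)$.
\end{proposition}

\begin{proof}
Choose $\varepsilon\in\KK$ with $v(\varepsilon)=\delta(g)$, and write
$g=1+\varepsilon\Delta$ as a $\KK$-linear operator on $\LL_{\FF}$. By
Proposition~\ref{proposition:action} we have $v(\Delta(z))\ge v(z)$ for all $z$. Moreover,
$$
\Delta(zz')=\Delta(z)g(z')+z\Delta(z').
$$
So $\Delta$ induces a derivation $D$ of $E$ that preserves $F$ and vanishes on $\kappa$
and on all $\bar x_i$. By the definition of $\delta(g)$ there is an index $i$ such that
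$D(\bar c_i)\neq 0$.

The equality $g^q=1$ means that
\begin{equation}\label{eq:binomial}
q\Delta+\binom{q}{2}\varepsilon\Delta^2+\ldots+\varepsilon^{q-1}\Delta^q=0.
\end{equation}
Thus $qD=0$, so $q=p$. If $v(\varepsilon^{p-1})>v(p)$, then dividing~\eqref{eq:binomial}
by $p$ and passing to residues we get $D=0$, which is not the case. Hence
$\lambda=-p/\varepsilon^{p-1}$ lies in $\cO_{\KK}$. Dividing~\eqref{eq:binomial}
by~$\varepsilon^{p-1}$, we obtain $D^p=\bar\lambda D$. According to
Lemma~\ref{lemma:constant-term}, the element
$$
f=D(\bar c_i)/\bar c_i
$$
has a non-zero constant term. Note that $f$ is the residue of
$\varepsilon^{-1}\big(g(c_i)/c_i-1\big)$.

Assume that $\rho(g)=1$ or $\delta(g)<v(\zeta-1)$. We claim that in both cases there is a
unit $u_0\in\LL_{\FF}$ such that
\begin{equation}\label{eq:u0}
\bar u_0=\bar u_g\qquad\text{and}\qquad v\big(\sigma_i(u_0)/u_0-1\big)>\delta(g).
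\end{equation}
In the first case $\bar u_g\in F$, and we take $u_0\in\FF$. In the second case we use that
$\rho(g)^p=1$, that is, $\bar u_g^{\,p}\in F$. By~\eqref{eq:support} one has $p\chi=0$ for
all $\chi\in\Supp(\bar u_g)$. Lift $\bar u_g$ to a linear combination $u_0$ of the same
monomials. The automorphism $\sigma_i$ multiplies each of them by a power of $\zeta$, so
$v(\sigma_i(u_0)-u_0)\ge v(\zeta-1)>\delta(g)$. This proves the claim.

Put $u=u_g/u_0$. By~\eqref{eq:u} and~\eqref{eq:u0}, the element
$\varepsilon^{-1}\big(\sigma_i(u)/u-1\big)$ is integral and has residue $f$. Since
$\bar u=1$, the same is true for $\varepsilon^{-1}(\sigma_i(u)-u)$. However, the constant
term of $\sigma_i(u)-u$ is zero. Hence so is the constant term of $f$, a contradiction.
\end{proof}

\section{Subgroups}
\label{section:subgroups}

We now pass from elements to finite groups, and then return to the algebras considered
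in the introduction.

\begin{theorem}\label{theorem:wild}
Let $X$ be the Severi--Brauer variety of an algebra that becomes wild of type
$(n_1,\ldots,n_m)$ over some extension of the base field, and let $e=\max n_i$. Then the
commutator subgroup of $\Bir(X)$ is torsion-free, and every finite subgroup
of~$\Bir(X)$ is isomorphic to a subgroup of $\mumu_e^{\,n+m-1}$.
\end{theorem}

\begin{proof}
Extension of scalars is injective on $\Bir(X)$, so we may assume that the algebra is
wild. The kernel of $\rho$ contains the commutator subgroup by Lemma~\ref{lemma:rho}, and
it is torsion-free by Proposition~\ref{proposition:prime}. Therefore a finite subgroup
$G\subset\Bir(X)$ embeds into~$E^*/F^*$. Thus $G$ is abelian and is annihilated by $e$.

It remains to show that if $G$ contains a subgroup $H\cong\mumu_p^r$, then $r\le n+m-1$.
Let $g_1,\ldots,g_r$ generate $H$. By Propositions~\ref{proposition:action}
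and~\ref{proposition:prime}, the operators $(g_j-1)/(\zeta-1)$ induce $\kappa$-derivations
$D_j$ of $F$. The group $H$ acts faithfully on $\FF$ and fixes $\zeta$. So by Kummer theory
there are elements $z_1,\ldots,z_r\in\FF^*$ such that $g_j(z_j)=\zeta z_j$ and
$g_j(z_k)=z_k$ for $k\neq j$. Multiplying them by elements of $\KK^*$, we make them units.
Then
$$
D_j(\bar z_j)=\bar z_j\neq 0,\qquad D_j(\bar z_k)=0\quad\text{for } k\neq j.
$$
Hence $D_1,\ldots,D_r$ are linearly independent over $F$. On the other hand, $F$ is
generated over $\kappa$ by $n+m-1$ elements, so the space of its $\kappa$-derivations has
dimension at most~$n+m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For a totally ramified algebra, assertions~(i) and~(ii) follow from
Lemma~\ref{lemma:ramified-wild} and Theorem~\ref{theorem:wild}. For a generic algebra,
Lemma~\ref{lemma:generic-wild} allows us to apply Theorem~\ref{theorem:wild} with any
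type. This gives assertion~(i). The type $(p,\ldots,p)$ shows that a finite subgroup of
$\Bir(X)$ is annihilated by $p$, and the type $(n)$ shows that its rank is at most $n$.
This gives assertion~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Cremona}]
By Lemma~\ref{lemma:twist} the group $C$ embeds into $\Bir(X)$, where $X$ corresponds to
the wild algebra of Example~\ref{example:wild}. Now apply Theorem~\ref{theorem:wild}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:lists}]
The upper bounds are special cases of Theorem~\ref{theorem:main}(ii). The group
$\Gamma(n_1,\ldots,n_m)$ embeds into $\Bir(X)$ by Lemma~\ref{lemma:twist}. It has an
element of order $e$, and for the type $(2)$ it is isomorphic to $\mumu_2^2$. The groups
$\mumu_3^3$ and $\mumu_2^5$ are provided by Theorem~\ref{theorem:examples} and
Example~\ref{example:biquaternion}.
\end{proof}

\begin{remark}
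P.\,Belmans and M.\,Van den Bergh recently proved that all division algebras of degree $5$
are cyclic, see \cite[Theorem~A]{BVdB}. So the generic division algebra of degree $5$
over $\CC$ is a symbol algebra. By Theorems~\ref{theorem:main}
and~\ref{theorem:examples}, the birational automorphism group of its Severi--Brauer
fourfold contains $\mumu_5^3$, and each of its finite subgroups embeds
into~$\mumu_5^5$.
\end{remark}

\section{Fields of Laurent series}
\label{section:Laurent}

To prove Corollary~\ref{corollary:Laurent} we need two more results. The first one is a
special case of the structure theory of tame division algebras over henselian fields.

\begin{theorem}[{see \cite{Draxl}, \cite{TW}}]\label{theorem:Draxl}
Let $\Bbbk$ be an algebraically closed field of characteristic zero. Then every central
division algebra of degree greater than $1$ over the field
$\Bbbk((z_1))\ldots((z_l))$ has the form~\eqref{eq:A}, and is totally ramified with respect
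to the standard valuation with values in $\ZZ^l$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{Kollar}}]\label{theorem:Kollar}
Let $X_1$ and $X_2$ be the Severi--Brauer varieties of central simple algebras $A_1$ and
$A_2$ of coprime degrees $n_1$ and $n_2$. Then the Severi--Brauer variety of
$A_1\otimes A_2$ is birational to $X_1\times X_2\times\PP^{(n_1-1)(n_2-1)}$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{corollary:Laurent}]
If $A$ is a division algebra of prime power degree, then all finite subgroups of $\Bir(X)$
are abelian by Theorems~\ref{theorem:Draxl} and~\ref{theorem:main}.

If $A$ is not a division algebra, then it is an algebra of $d\times d$ matrices over a
division algebra, with $d\ge 2$. So $\Aut(X)\cong A^*/\KK^*$ contains $\PGL_d(\KK)$. If $A$
is a division algebra whose degree is not a prime power, then it is a tensor product of
two algebras of coprime degrees greater than $1$. So $\Bir(X)$ contains $\PGL_d(\KK)$ for
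some $d\ge 2$ by Theorem~\ref{theorem:Kollar}. In both cases $\Bir(X)$ contains the
symmetric group on three letters, which is not abelian.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amitsur}
S.\,A.~Amitsur.
Generic splitting fields of central simple algebras.
Ann. of Math. (2) \textbf{62} (1955), 8--43.

\bibitem{BVdB}
P.~Belmans, M.~Van den Bergh.
Division algebras of degree 5 are cyclic.
arXiv:2612.05994.

\bibitem{Birkar}
C.~Birkar.
Singularities of linear systems and boundedness of Fano varieties.
Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem{CJS}
N.~Chen, L.~Ji, D.~Stapleton.
Fano hypersurfaces with no finite order birational automorphisms.
arXiv:2208.07396.

\bibitem{Draxl}
P.~Draxl.
Ostrowski's theorem for Henselian valued skew fields.
J. Reine Angew. Math. \textbf{354} (1984), 213--218.

\bibitem{Jacobson}
N.~Jacobson.
Abstract derivation and Lie algebras.
Trans. Amer. Math. Soc. \textbf{42} (1937), 206--224.

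\bibitem{Kollar-hypersurfaces}
J.~Koll\'ar.
Nonrational hypersurfaces.
J. Amer. Math. Soc. \textbf{8} (1995), 241--249.

\bibitem{Kollar}
J.~Koll\'ar.
Birational equivalence of Severi--Brauer varieties.
arXiv:2505.24720.

\bibitem{KZ}
J.~Koll\'ar, Z.~Zhuang.
Essential dimension of isogenies.
Preprint, 2024.

\bibitem{PS}
Yu.~Prokhorov, C.~Shramov.
Jordan property for Cremona groups.
Amer. J. Math. \textbf{138} (2016), 403--418.

\bibitem{Roquette}
P.~Roquette.
Isomorphisms of generic splitting fields of simple algebras.
J. Reine Angew. Math. \textbf{214/215} (1964), 207--226.

\bibitem{Savelyeva}
A.~Savelyeva.
Finite subgroups of automorphism groups of Severi--Brauer varieties.
arXiv:2503.20514.

\bibitem{Scully}
S.~Scully.
Rational morphisms between quasilinear hypersurfaces.
arXiv:1111.3869.

\bibitem{SerovaVikulova}
R.~Serova, A.~Vikulova.
Automorphism groups of Severi--Brauer varieties of odd prime degree over~$\QQ$.
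arXiv:2611.29033.

\bibitem{Shramov-Cubics}
C.~Shramov.
Automorphisms of cubic surfaces without points.
arXiv:2006.02531.

\bibitem{Shramov}
C.~Shramov.
Finite groups acting on Severi--Brauer surfaces.
Eur. J. Math. \textbf{7} (2021), 591--612.

\bibitem{SV}
C.~Shramov, V.~Vologodsky.
Boundedness for finite subgroups of linear algebraic groups.
Trans. Amer. Math. Soc. \textbf{374} (2021), 9029--9046.

\bibitem{Sonina}
A.~Sonina.
Finite subgroups of automorphism groups of Severi--Brauer varieties of prime degree.
arXiv:2508.03916.

\bibitem{TW}
J.-P.~Tignol, A.\,R.~Wadsworth.
Totally ramified valuations on finite-dimensional division algebras.
Trans. Amer. Math. Soc. \textbf{302} (1987), 223--250.

\bibitem{Totaro}
B.~Totaro.
Birational geometry of quadrics in characteristic 2.
J. Algebraic Geom. \textbf{17} (2008), 577--597.

\bibitem{Xu}
J.~Xu.
A remark on the rank of finite $p$-groups of birational automorphisms.
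arXiv:1912.10865.

\end{thebibliography}

\end{document}
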